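\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\del{\partial}

\numberwithin{equation}{section}

\begin{document}

\title[Weyl Closure via the Nullstellensatz]{Weyl Closure of Hypergeometric Systems\\ via the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33C70, 32C38; Secondary: 14M25, 13N10}

\begin{abstract}
We give a short, self-contained proof of Matusevich's theorem that a nonresonant
$A$-hypergeometric system is the annihilator of any fully supported solution.
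The same method shows that Horn systems are Weyl closed for parameters outside
an explicit locally finite arrangement of hyperplanes.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section{Introduction}

Write $D=\CC\langle x_1,\dots,x_n,\del_1,\dots,\del_n\rangle$ for the Weyl algebra and
$R=\CC(x)\otimes_{\CC[x]}D$. Following Tsai \cite{tsai}, a left ideal $H\subseteq D$ is called
\emph{Weyl closed} when
\[
RH\cap D=H.
\]
The annihilator in $D$ of an element of an $R$-module has this property, and so does any
intersection of such annihilators.

The main theorem of Matusevich's article \cite[Theorem~2.7]{mat} says that, for nonresonant
$\beta$, the $A$-hypergeometric system $H_A(\beta)$ contains every operator that kills one of its
fully supported series solutions. The purpose of this note is to give a simpler proof of that
statement, which is also our Theorem~\ref{thm:main}. We use no results about hypergeometric systems
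or $D$-modules. The tools are the weak Nullstellensatz and the description of a rational cone by its
facet inequalities.

The proof in \cite{mat} multiplies an operator on the \emph{right} by a monomial in the $\del_j$,
after which it can be expressed through the operators $\theta_j=x_j\del_j$. This moves the
parameter. To lift the solution to the new parameter, and to remove the monomial afterwards, one
needs the contiguity isomorphism $D/H_A(\beta)\cong D/H_A(\beta+Ae_j)$. That is a theorem in its own
right, proved in various forms in \cite[Theorem~6.9.1]{dwork}, \cite{saito-iso},
\cite[Lemma~7.10]{dmm} and \cite[Section~2]{beukers}.

One can also deduce Matusevich's theorem from the simplicity of the module $D/H_A(\beta)$.
Extending work of Gelfand, Kapranov and Zelevinsky based on perverse sheaves \cite{GKZ90}, Saito
\cite{saito-irr} proved simplicity using the ring of differential operators on an affine toric
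variety. Schulze and Walther \cite{SW} proved it by identifying the module, through Euler--Koszul
homology, with the Fourier transform of a direct image from a torus. Beukers' elementary proof of
irreducibility over $R$ \cite{beukers} takes Matusevich's theorem as an input.

We multiply on the \emph{left} instead. The parameter and the solution then stay fixed, and
contiguity is not needed. What must be shown is that the monomial can be chosen so that an operator
outside $H_A(\beta)$ stays outside, and this is one application of the Nullstellensatz in the
commutative ring $\CC[\theta]$.

The mechanism is visible in a small example. For $A=[\,1\;\;2\,]$, the ideal $H_A(\beta)$ is
generated by the heat operator $\del_1^2-\del_2$ and by $E-\beta$, where $E=\theta_1+2\theta_2$.
Nonresonance means that $\beta\notin\ZZ$. If $P$ is homogeneous, in the sense that $PE-EP=\alpha P$
for an integer $\alpha$, then
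\[
(\beta-\alpha)P=x_1(\del_1P)+2x_2(\del_2P)-P(E-\beta).
\]
So for $\beta\notin\ZZ$ and $P\notin H_A(\beta)$, one of $\del_1P$ and $\del_2P$ is again outside
$H_A(\beta)$.

Now take the resonant value $\beta=-1$ and $P=x_1+2x_2\del_1$. Modulo the heat operator we have
$\del_1P\equiv E+1$ and $\del_2P\equiv\del_1(E+1)$, so both products lie in $H_A(-1)$. However, $P$
does not, because it sends the solution
\[
\sum_{k\geq0}\frac{(-1)^k\,k!}{(2k+1)!}\,x_1^{2k+1}x_2^{-k-1}
\]
to the constant $2$. The conclusion of the theorem fails here as well, since $P$ kills the fully
supported solution $x_2^{-1/2}\exp(-x_1^2/4x_2)$.

Several of our ingredients are borrowed. The rewriting of a homogeneous operator modulo the toric
ideal, and the use of Zariski density, come from \cite{mat}. Lemma~\ref{lemma:cone} is essentially
the convexity argument by which Beukers shows that Gamma series have full support
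\cite[Section~4]{beukers}. The closest precedent we know for Lemma~\ref{lemma:null} is Saito's
analysis of $b$-ideals \cite[Section~4]{saito-iso}, where zero sets of falling factorials in
$\CC[\theta]$ (see \cite[Section~3.2]{SST}) are used to construct contiguity operators. The proof of
Corollary~\ref{coro:maximal} is in the spirit of the weight module arguments of \cite{MVdB}.

The note is organized as follows. Section~\ref{sec:a-hyp} proves the main theorem. It then recovers,
in a few more lines, the simplicity of $D/H_A(\beta)$ and the Weyl closedness of $H_A(\beta)$ for
every nonresonant $\beta$. Section~\ref{sec:horn} treats Horn systems, which are handled in
\cite{mat} through binomial primary decomposition and the solution bases of \cite{dmm}. Our argument
uses neither, and applies to every $A$-graded ideal of $\CC[\del]$ (Theorem~\ref{thm:graded}). We
have not found the statement in this generality in the literature.

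\section{A-hypergeometric Systems}
\label{sec:a-hyp}

Fix a $d\times n$ integer matrix $A=(a_{ij})$ whose columns $a_1,\dots,a_n$ generate the group
$\ZZ^d$, and fix $\beta\in\CC^d$. In \cite{mat} the columns are also required to lie in an open half
space, but we will not need this. Set
\[
L=\ker_\ZZ(A),\qquad V=\{z\in\CC^n: Az=\beta\}.
\]
For $J\subseteq\{1,\dots,n\}$, we write $\NN^J$ and $\CC^J$ for the vectors in $\NN^n$ and $\CC^n$
that vanish outside $J$. For $z\in\CC^n$, let
\[
J(z)=\{j: z_j\notin\ZZ\}.
\]
The positive and negative parts of $m\in\ZZ^n$ are denoted $m_+,m_-\in\NN^n$, so that $m=m_+-m_-$.

\begin{definition}[\cite{GGZ,GKZ89}]
Let $E_i=\sum_j a_{ij}\theta_j$ for $i=1,\dots,d$, and let $I_A\subseteq\CC[\del]$ be the ideal
generated by all $\del^u-\del^v$ with $u,v\in\NN^n$ and $Au=Av$. The \emph{$A$-hypergeometric
system} $H_A(\beta)$ is the left ideal of $D$ generated by $I_A$ and the operators $E_i-\beta_i$.
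We abbreviate the latter as $E-\beta$.
\end{definition}

\begin{definition}
For each facet $F$ of the cone $\RR_{\geq0}A$, let $h_F$ be the linear form that vanishes on $F$, is
nonnegative on the cone, and maps $\ZZ^d$ onto $\ZZ$. We say that $\beta$ is \emph{nonresonant} if
none of the numbers $h_F(\beta)$ is an integer.
\end{definition}

We recall some standard identities. Put $[z]_u=\prod_j z_j(z_j-1)\cdots(z_j-u_j+1)$ for $u\in\NN^n$,
and note that $[z]_u\neq0$ when $u\in\NN^{J(z)}$. For any polynomial $q$,
\begin{equation}
\label{eqn:theta}
x^u\del^u=[\theta]_u,\qquad
\del^uq(\theta)=q(\theta+u)\del^u,\qquad
x^uq(\theta)=q(\theta-u)x^u.
\end{equation}
We view elements of $\CC[\theta]$ as polynomial functions on $\CC^n$. The ideal of the affine space
$V$ is then generated by $E-\beta$, and $z+L$ is Zariski dense in $V$ for each $z\in V$.

Grade $D$ by $\deg(x^\mu\del^\nu)=A(\nu-\mu)$. If $P$ is homogeneous of degree $\alpha$, then
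\begin{equation}
\label{eqn:euler}
P(E_i-\beta_i)=(E_i-\beta_i+\alpha_i)P.
\end{equation}
A left ideal that contains $E-\beta$ is stable under the maps $P\mapsto PE_i-E_iP$, which act in
degree $\alpha$ by the scalars $\alpha_i$. Hence \emph{every left ideal containing $E-\beta$ is
graded}.

The first lemma tells us which monomials may be applied on the left. It holds for all $\beta$.

\begin{lemma}
\label{lemma:null}
Let $H$ be a left ideal containing $E-\beta$, and let $P\notin H$ be homogeneous. There is a point
$z\in V$ such that $\del^uP\notin H$ for all $u\in\NN^{J(z)}$.
\end{lemma}

\begin{proof}
The ideal $\{q\in\CC[\theta]: qP\in H\}$ of $\CC[\theta]$ is proper, so it has a zero $y\in\CC^n$.
Write $\deg P=Ac$ with $c\in\ZZ^n$. By \eqref{eqn:euler} the ideal contains $E-\beta+Ac$, so $z=y+c$
lies in $V$. If $u\in\NN^{J(z)}=\NN^{J(y)}$, then $[y]_u\neq0$. Therefore
$x^u\del^uP=[\theta]_uP\notin H$, and so $\del^uP\notin H$.
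\end{proof}

Nonresonance enters only through the second lemma.

\begin{lemma}
\label{lemma:cone}
If $\beta$ is nonresonant and $z\in V$, there is $\ell\in L$ with $\ell_j>0$ for all $j\notin J(z)$.
\end{lemma}

\begin{proof}
Let $b=\sum_{j\in J(z)}a_j$. For each facet $F$, the number $h_F(\beta)=\sum_jz_jh_F(a_j)$ is not an
integer, so $h_F(a_j)>0$ for some $j\in J(z)$. Thus $h_F(b)>0$. For a large integer $t$, the vector
$tb-\sum_ja_j$ therefore satisfies all the facet inequalities, and equals $\sum_jr_ja_j$ with
$r_j\in\QQ_{\geq0}$. We obtain $\ell$ by clearing denominators in the relation
$\sum_j(1+r_j)a_j-t\sum_{j\in J(z)}a_j=0$.
\end{proof}

\begin{proposition}
\label{prop:theta}
If $\beta$ is nonresonant, then every left ideal $K\supsetneq H_A(\beta)$ contains a polynomial
$q(\theta)$ that does not vanish identically on $V$.
\end{proposition}

\begin{proof}
Write $H=H_A(\beta)$. As $K$ is graded, there is a homogeneous $P\in K\setminus H$. Take $z$ from
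Lemma~\ref{lemma:null}, and then $\ell$ from Lemma~\ref{lemma:cone}. Write $\deg P=Ac$ with
$c\in\ZZ^n$. After adding a large multiple of $\ell$ to $c$, we have $c=w-u$ with $w\in\NN^n$ and
$u\in\NN^{J(z)}$. Then $\del^uP$ lies in $K\setminus H$ and has degree $Aw$.

Each monomial $x^\mu\del^\nu$ of $\del^uP$ satisfies $A\nu=A(\mu+w)$. Hence, modulo $DI_A$,
\[
x^\mu\del^\nu\equiv x^\mu\del^{\mu+w}=[\theta]_\mu\del^w=\del^w[\theta-w]_\mu.
\]
It follows that $\del^wp(\theta)\in K\setminus H$ for some polynomial $p$. In particular
$p(\theta)\notin H$, so $p$ does not vanish identically on $V$. Neither does $[\theta]_w$, which is
nonzero at $z+t\ell$ for large $t\in\NN$, because every coordinate of that point is either a
noninteger or a large integer. Since $V$ is irreducible, we may take
$q(\theta)=[\theta]_w\,p(\theta)=x^w\del^wp(\theta)\in K$.
\end{proof}

\begin{definition}[\cite{mat}]
The \emph{support} of a formal series $f=\sum_{z\in v+L}\lambda_zx^z$, where $v\in\CC^n$, is the set
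of $z$ with $\lambda_z\neq0$. We call $f$ \emph{fully supported} if its support has the same Zariski
closure as $v+L$.
\end{definition}

The main theorem now follows at once.

\begin{theorem}[Matusevich]
\label{thm:main}
Let $\beta$ be nonresonant, and let $f$ be a fully supported solution of $H_A(\beta)$. Then every
$P\in D$ with $Pf=0$ belongs to $H_A(\beta)$.
\end{theorem}

\begin{proof}
For any polynomial $q$ we have $q(\theta)f=\sum_z q(z)\lambda_zx^z$. Applying this to $E-\beta$ shows
that the support of $f$ lies in $V$, and it is dense in $V$ by hypothesis. So every $q(\theta)$ that
kills $f$ vanishes on $V$. By Proposition~\ref{prop:theta}, the annihilator of $f$ cannot be
strictly larger than $H_A(\beta)$.
\end{proof}

Proposition~\ref{prop:theta} also gives the simplicity theorem of \cite{saito-irr,SW}, which makes
the hypothesis on the support unnecessary.

\begin{corollary}
\label{coro:maximal}
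If $\beta$ is nonresonant, no left ideal lies strictly between $H_A(\beta)$ and $D$. Consequently
$H_A(\beta)$ is the annihilator of each of its nonzero solutions, in any left $D$-module.
\end{corollary}

\begin{proof}
Suppose $H_A(\beta)\subsetneq K\subsetneq D$. The proper ideal $K\cap\CC[\theta]$ has a zero $z$,
necessarily in $V$. Take $q$ from Proposition~\ref{prop:theta} and $\ell$ from
Lemma~\ref{lemma:cone}. For $m\in L$, the identities \eqref{eqn:theta} give
\[
x^{m_-}\del^{m_+}q(\theta)=q(\theta+m)\,x^{m_-}\del^{m_+}\equiv q(\theta+m)\,[\theta]_{m_-}
\pmod{DI_A}.
\]
The last polynomial thus lies in $K$ and vanishes at $z$. Hence $q(z+m)=0$ whenever
$m_-\in\NN^{J(z)}$. For arbitrary $m\in L$, this shows that $q(z+m+t\ell)=0$ for all large
$t\in\NN$. Being a polynomial in $t$, this expression also vanishes at $t=0$. So $q$ vanishes on
$z+L$, and therefore on $V$, a contradiction.
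\end{proof}

To pass to Weyl closure we need a nonzero solution in an $R$-module, and a formal one is enough.
Call $\sigma\subseteq\{1,\dots,n\}$ a \emph{basis} if the $a_j$ with $j\in\sigma$ form a basis of
$\CC^d$. We always write $\tau$ for the complement of $\sigma$. The ring
\[
\cO_\sigma=\CC[x_j^{\pm1}:j\in\sigma][[x_j:j\in\tau]]
\]
is a domain that contains $\CC[x]$ and is stable under the $\del_j$. For $v\in\CC^\sigma$, the
$D$-module $x^v\cO_\sigma$ therefore embeds in the $R$-module $x^v\operatorname{Frac}(\cO_\sigma)$.
So its elements have Weyl closed annihilators.

We use the Gamma series of \cite{GKZ89}. Write $\Gamma(z+1)=\prod_j\Gamma(z_j+1)$. The entire
function $1/\Gamma(z+1)$ vanishes exactly when some $z_j$ is a negative integer, and for all
$z\in\CC^n$ and $\nu\in\NN^n$,
\begin{equation}
\label{eqn:gamma}
\del^\nu\,\frac{x^z}{\Gamma(z+1)}=\frac{x^{z-\nu}}{\Gamma(z-\nu+1)}.
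\end{equation}

\begin{corollary}
\label{coro:closed}
For every nonresonant $\beta$, the ideal $H_A(\beta)$ is proper and Weyl closed.
\end{corollary}

\begin{proof}
Choose a basis $\sigma$, let $v\in\CC^\sigma$ solve $Av=\beta$, and set
\[
\varphi=\sum_{m\in L}\frac{x^{v+m}}{\Gamma(v+m+1)}.
\]
A term vanishes unless $m_j\geq0$ for all $j\in\tau$, and these coordinates determine $m$. Thus
$\varphi\in x^v\cO_\sigma$. Its exponents lie in $V$, and by \eqref{eqn:gamma} the series
$\del^\nu\varphi$ depends only on $A\nu$. So $\varphi$ is a solution of $H_A(\beta)$. If $\ell$ is
given by Lemma~\ref{lemma:cone} for the point $v$, the term with $m=t\ell$ is nonzero for large $t$.
By Corollary~\ref{coro:maximal}, $H_A(\beta)$ is the annihilator of $\varphi$.
\end{proof}

\section{Horn Systems}
\label{sec:horn}

In this section we apply Lemma~\ref{lemma:null} to ideals other than $I_A$. We keep the notation of
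Section~\ref{sec:a-hyp}.

\begin{definition}[\cite{dmm,mat}]
Let $B$ be an $n\times(n-d)$ integer matrix of full rank with $AB=0$. Let $I(B)\subseteq\CC[\del]$ be
generated by the binomials $\del^{b_+}-\del^{b_-}$, where $b$ runs over the columns of $B$. The
\emph{Horn system} $H(B,\beta)$ is the left ideal of $D$ generated by $I(B)$ and $E-\beta$.
\end{definition}

The only property of $I(B)$ that we need is that it is \emph{$A$-graded}, that is, generated by
homogeneous elements. Our condition on the parameter depends on $A$ alone.

\begin{definition}
We say that $\beta$ is \emph{totally nonresonant} if $\beta\notin\ZZ^d+W$ for every hyperplane
$W\subset\CC^d$ spanned by columns of $A$.
\end{definition}

There are finitely many such $W$, all rational, so the excluded parameters form a locally finite
union of hyperplanes. Hence totally nonresonant parameters are very generic in the sense of
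\cite{mat}. If $\beta$ is totally nonresonant and $Az\in\beta+\ZZ^d$, then $J(z)$ contains a basis,
because $\beta\in\ZZ^d+\sum_{j\in J(z)}\CC a_j$.

\begin{theorem}
\label{thm:graded}
Let $I\subseteq\CC[\del]$ be an $A$-graded ideal, let $\beta$ be totally nonresonant, and let $H$ be
the left ideal generated by $I$ and $E-\beta$. Then $H$ is the common annihilator of its solutions in
the modules $x^v\cO_\sigma$, where $\sigma$ is a basis and $v\in\CC^\sigma$. In particular, $H$ is
Weyl closed.
\end{theorem}

\begin{proof}
The common annihilator contains $H$, so it is graded. It is therefore enough to take a homogeneous
$P\notin H$ and find one such solution $\varphi$ with $P\varphi\neq0$. Let $z$ be given by
Lemma~\ref{lemma:null}, and choose a basis $\sigma\subseteq J(z)$. Then
\begin{equation}
\label{eqn:survive}
\del^uP\notin H\quad\text{for all }u\in\NN^\sigma.
\end{equation}

We first eliminate the variables $x_j$ with $j\in\sigma$. For natural numbers $t\geq r$ and $s$ we
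have $\del_j^tx_j^r\del_j^s\in\del_j^{t-r+s}\,\CC[\theta_j]$. So if $u\in\NN^\sigma$ has large enough
entries on $\sigma$, then $\del^uP$ is a sum of terms $x^\mu\del^\nu q$, all of the same degree, with
$\mu\in\NN^\tau$ and $q\in\CC[\theta_j:j\in\sigma]$. As $\sigma$ is a basis, each $q$ is congruent
modulo $E-\beta$ to a polynomial in the $\theta_j$ with $j\in\tau$. Substituting these polynomials
preserves degrees and gives
\[
\del^uP\equiv Q=\sum_{\mu\in\NN^\tau}x^\mu p_\mu(\del)\pmod H,
\]
where the sum is finite and each $p_\mu\in\CC[\del]$ is homogeneous.

Let $S=(\CC[\del]/I)[\del_j^{-1}:j\in\sigma]$. If all the $p_\mu$ were zero in $S$, some
$\del^{u'}$ with $u'\in\NN^\sigma$ would multiply all of them into $I$. Since $\del^{u'}$ commutes
with each $x^\mu$ above, we would get $\del^{u+u'}P\in H$, contrary to \eqref{eqn:survive}. So we can
choose $\eta\in\NN^\tau$ coordinatewise minimal with $p_\eta\neq0$ in $S$, together with a
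$\CC$-linear map $\lambda:S\to\CC$ such that $\lambda(p_\eta)=1$.

Let $\gamma=\deg p_\eta$, and let $v\in\CC^\sigma$ solve $Av=\beta-\gamma$. Total nonresonance gives
$J(v)=\sigma$, so $1/\Gamma(v+1)\neq0$. Define
\[
\varphi=\sum_{Ak=\gamma}\lambda(\del^k)\,\frac{x^{v+k}}{\Gamma(v+k+1)},
\]
where, here and below, $k$ runs over vectors in $\ZZ^n$ with $k_j\geq0$ for all $j\in\tau$. These
coordinates determine $k$, so $\varphi\in x^v\cO_\sigma$. Applying $\del^\nu$ kills the terms with
$k_j<\nu_j$ for some $j\in\tau$, and shifts the others as in \eqref{eqn:gamma}. Hence, for every
homogeneous $p\in\CC[\del]$,
\begin{equation}
\label{eqn:action}
p(\del)\,\varphi=\sum_{Ak=\gamma-\deg p}\lambda(p\,\del^k)\,\frac{x^{v+k}}{\Gamma(v+k+1)}.
\end{equation}
In particular $p(\del)\varphi=0$ if $p$ is zero in $S$, so $I$ kills $\varphi$. The exponents of
$\varphi$ lie in $V$, so $\varphi$ is a solution of $H$.

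Finally, consider the coefficient of $x^{v+\eta}$ in $Q\varphi$. By \eqref{eqn:action}, the summand
$x^\mu p_\mu(\del)\varphi$ can contribute only if $\mu\leq\eta$ and $p_\mu\neq0$ in $S$, that is,
only if $\mu=\eta$. Its contribution comes from $k=0$ and equals $1/\Gamma(v+1)$. Thus
$\del^uP\varphi=Q\varphi\neq0$, and so $P\varphi\neq0$.
\end{proof}

\begin{remark}
Eliminating some of the $\theta_j$ by means of the Euler operators is the usual way to pass between
binomial and classical Horn systems; see for instance \cite[Section~2]{bmw}. The series $\varphi$
above is formal, and no claim is made about its convergence.
\end{remark}

\begin{corollary}[{cf.\ \cite[Corollary~3.7]{mat}}]
For every totally nonresonant $\beta$, the Horn system $H(B,\beta)$ is Weyl closed.
\end{corollary}

\begin{proof}
Each column $b$ of $B$ satisfies $Ab_+=Ab_-$, so $I(B)$ is $A$-graded and
Theorem~\ref{thm:graded} applies.
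\end{proof}

\end{document}
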